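\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\intr}{\operatorname{int}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The multiplicity of canonical fake weighted projective spaces]{A short proof of the multiplicity bound for fake weighted projective spaces with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averkov, Kasprzyk, Lehmann and Nill determined the largest multiplicity of a fake weighted projective space with at worst canonical singularities, and showed that exactly one space in each dimension attains it. We give a short, self-contained proof of their theorem. It treats all dimensions together and uses no classification or computer calculation.
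\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Complete toric varieties that are~$\Q$-factorial and have Picard rank one are known as \emph{fake weighted projective spaces}. Such a variety~$X$ can be written as~$Y/G$, where~$Y$ is a weighted projective space and~$G$ is a finite abelian group whose action is free in codimension one. Its \emph{multiplicity} is~$\mult X:=|G|$. In~\S\ref{sec:proof} we give an elementary proof of the following result of Averkov, Kasprzyk, Lehmann and Nill:

\begin{theorem}[{\cite[Theorem~1.1]{AKLN21}}]\label{thm:main}
Among the fake weighted projective spaces of dimension~$d$ with at worst canonical singularities there is, up to isomorphism, exactly one of largest multiplicity. For this space~$X=Y/G$ we have:
\begin{enumerate}
\item
if~$d\le 3$ then~$\mult X=(d+1)^{d-1}$ and~$Y=\P^d$;
\item
if~$d=4$ then~$\mult X=128$ and~$Y=\P(4,1,1,1,1)$;
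\item
if~$d\ge 5$ then~$\mult X=3(s_{d-1}-1)^2$ and~$Y=\P\left(\frac{3(s_{d-1}-1)}{s_1},\ldots,\frac{3(s_{d-1}-1)}{s_{d-2}},1,1,1\right)$.
\end{enumerate}
\end{theorem}

Here~$s_1:=2$ and~$s_{i+1}:=s_1\cdots s_i+1$ define the \emph{Sylvester sequence}. The maximiser is written down explicitly in Theorem~\ref{thm:simplex}.

The main simplification concerns uniqueness. In suitable coordinates the lattice of a maximiser tiles space by unit cubes, and this identifies it with~$\Z^d$ in a few lines (Lemma~\ref{lem:rigid}). For the bound, a comparison with one explicit vector (Lemma~\ref{lem:compare}) takes the place of a non-linear optimisation problem. The original proof, and the ideas borrowed from earlier work, are discussed in~\S\ref{subsec:earlier}.

\section{Background}\label{sec:background}
\subsection{Toric geometry}\label{subsec:toric}
Fix a lattice~$N$ of rank~$d$. By a \emph{canonical lattice simplex} we mean a~$d$-dimensional simplex~$P\subset N_\R:=N\otimes_\Z\R$ whose vertices~$v_1,\ldots,v_{d+1}$ lie in~$N$ and which satisfies~$N\cap\intr P=\{0\}$. Its \emph{weights} are the coprime positive integers~$\lambda_i$ with~$\sum\lambda_iv_i=0$, and its \emph{multiplicity} is
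\[
\mult P:=[N:\Z v_1+\cdots+\Z v_{d+1}].
\]
The cones over the proper faces of~$P$ form the fan of a fake weighted projective space~$X=Y/G$ with at worst canonical singularities, where~$Y=\P(\lambda_1,\ldots,\lambda_{d+1})$ and~$\mult X=\mult P$. Every such~$X$ arises in this way, from a simplex that is unique up to lattice isomorphism; see~\cite{Kas09}. This standard dictionary is the only result that we take from the literature without proof.

\subsection{The cases of equality}
Write~$t_i:=s_i-1=s_1\cdots s_{i-1}$. The~$s_i$ are pairwise coprime, and from~$1/s_i=1/t_i-1/t_{i+1}$ we get
\begin{equation}\label{eq:sylvester}
1-\frac{1}{s_1}-\cdots-\frac{1}{s_k}=\frac{1}{t_{k+1}}=\frac{1}{s_1\cdots s_k}.
\end{equation}
For~$1\le l\le d$ put~$h_l:=(d-l+2)\,t_l$ and~$m_l:=t_lh_l^{d-l}$. With~$\one:=(1,\ldots,1)$, define
\begin{align*}
y^{(l)}&:=\left(\frac{1}{s_1},\ldots,\frac{1}{s_{l-1}},\frac{1}{h_l},\ldots,\frac{1}{h_l}\right)\in\R^{d+1},\\
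P_l&:=\conv\{0,s_1e_1,\ldots,s_{l-1}e_{l-1},h_le_l,\ldots,h_le_d\}-\one\subset\R^d.
\end{align*}
These vectors and simplices appear in~\cite[Theorem~2.1]{AKN15}. Notice that the entries of~$y^{(l)}$ sum to one, that the last two are equal, and that the first~$d-1$ have product~$1/m_l$.

\begin{theorem}[{\cite[Proposition~2.8 and Theorem~2.9]{AKLN21}}]\label{thm:simplex}
Set~$q:=1$ if~$d\le3$,~$q:=2$ if~$d=4$, and~$q:=d-1$ if~$d\ge5$. With respect to~$\Z^d$, the simplex~$P_q$ is canonical and has weights~$h_qy^{(q)}$. Every canonical lattice simplex~$P$ of dimension~$d$ satisfies
\[
\mult P\le m_q,
\]
and equality holds precisely when~$P\cong P_q$.
\end{theorem}

In the three cases~$m_q$ equals~$(d+1)^{d-1}$,~$128$ and~$3t_{d-1}^2$, and~$h_qy^{(q)}$ is the weight vector listed in Theorem~\ref{thm:main}. So Theorem~\ref{thm:simplex} implies Theorem~\ref{thm:main}.

\subsection{Earlier work}\label{subsec:earlier}
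The proof in~\cite{AKLN21} depends on the dimension. For~$d\le4$ it rests on classifications, which involve~$104$ weight vectors when~$d=3$ and~$338\,752$ when~$d=4$; in the latter case uniqueness requires a further search through Hermite normal forms. For~$d\ge5$ the bound comes from inequalities of Kasprzyk~\cite[Corollary~2.11]{Kas09} and Averkov~\cite[Theorem~1.1]{Ave12}, together with the description of the solutions of an optimisation problem in~\cite[Lemma~4.2]{AKN15}. Uniqueness is then obtained by identifying a section of codimension two via~\cite[Theorem~2.1(c)]{AKN15}, projecting along it to a triangle, applying the equality case of Ehrhart's planar volume inequality, and lifting back. B\"auerle~\cite{Bau23} has since used the same optimisation method to bound the multiplicity in terms of the dimension and the Gorenstein index.

We keep the two inequalities of Kasprzyk and Averkov, the first of which amounts to Pikhurko's volume bound~\cite[Lemma~5]{Pik01}. Both are proved in Lemma~\ref{lem:product-sum}, by running the arguments of Pikhurko and Averkov as one. Lemma~\ref{lem:partial} is known from~\cite[Lemma~4.5]{AKN15}, and our proof follows Soundararajan's treatment of Egyptian fractions~\cite{Sou05}. Karamata's inequality was applied to barycentric coordinates by Liu~\cite[\S2.4]{Liu26}, whose comparison corresponds to the case~$l=d-1$ of Lemma~\ref{lem:compare}. For the unconditional bound on the same product he appeals to~\cite[Lemma~4.2]{AKN15}, and then compares consecutive values of~$m_l$, as we do.

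The device of a half-open cube with just one point outside the interior of the simplex is taken from~\cite{Ave18} and~\cite[\S3]{AKLN21}. There it is used in lower-dimensional slices, whose lattice must be identified first. The new observation in Lemma~\ref{lem:rigid} is that it applies directly to the whole of the unknown lattice, because a maximiser gives equality in Minkowski's theorem. (In a similar spirit,~\cite{Ave18} exploits equality in van der Corput's theorem.) As in~\cite{AKN15,AKLN21}, the coprimality of the~$s_i$ also plays a part.

\subsection{Two classical lemmas}
We need Minkowski's theorem for cubes and a form of Karamata's inequality for the logarithm. Both have short proofs, which we include.

\begin{lemma}\label{lem:minkowski}
Let~$L\subset\R^k$ be a lattice of rank~$k$ with~$L\cap(-1,1)^k=\{0\}$. Then~$\det L\ge1$. If~$\det L=1$ then~$a+(-1,0]^k$ contains a point of~$L$ for every~$a\in\R^k$.
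\end{lemma}

\begin{proof}
Every translate of~$(-1,0)^k$ maps injectively to the torus~$\R^k/L$, which has volume~$\det L$. Hence~$\det L\ge1$. If~$\det L=1$ then the image of any translate of~$[-1,0]^k$ is closed and of full volume, so it is the whole torus. In particular each of the cubes~$a+\frac1n\one+[-1,0]^k$, for~$n=1,2,\ldots$, meets~$L$. Their union is bounded, so some~$x\in L$ lies in infinitely many of them, and then~$x\in a+(-1,0]^k$.
\end{proof}

\begin{lemma}\label{lem:karamata}
Let~$x_1\ge\cdots\ge x_k>0$ and~$z_1,\ldots,z_k>0$, and put~$D_j:=\sum_{i\le j}(z_i-x_i)$. If~$D_j\ge0$ for all~$j<k$ and~$D_k\le0$, then~$x_1\cdots x_k\ge z_1\cdots z_k$, with equality only if~$x_i=z_i$ for all~$i$.
\end{lemma}

\begin{proof}
We have~$\log a\le a-1$, with equality only at~$a=1$. Summation by parts now gives
\[
\sum_{i=1}^k\log\frac{z_i}{x_i}\le\sum_{i=1}^k\frac{z_i-x_i}{x_i}=\sum_{j=1}^{k-1}D_j\left(\frac{1}{x_j}-\frac{1}{x_{j+1}}\right)+\frac{D_k}{x_k}\le0.\qedhere
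\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:simplex}}\label{sec:proof}
In dimension one the only canonical lattice simplex is~$[-1,1]=P_1$, so suppose that~$d\ge2$. Let~$P=\conv\{v_1,\ldots,v_{d+1}\}\subset N_\R$ be canonical. Let~$\beta=(\beta_1,\ldots,\beta_{d+1})$ be the barycentric coordinates of the origin, so that~$\sum\beta_iv_i=0$ and~$\sum\beta_i=1$, and number the vertices so that~$\beta_1\ge\cdots\ge\beta_{d+1}>0$.

We identify~$N_\R$ with~$\R^d$ by taking~$e_i:=\beta_i(v_i-v_{d+1})$, for~$1\le i\le d$, as the standard basis. These vectors sum to~$-v_{d+1}$, hence
\begin{equation}\label{eq:vertices}
v_i=\frac{e_i}{\beta_i}-\one\quad(1\le i\le d),\qquad v_{d+1}=-\one.
\end{equation}
Thus the simplex depends on~$\beta$ alone, and it is the lattice~$N\subset\R^d$ that is unknown. The linear form~$u(x):=\beta_1x_1+\cdots+\beta_dx_d$ takes the value~$\beta_{d+1}$ at each of~$v_1,\ldots,v_d$, so
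\begin{equation}\label{eq:interior}
\intr P=\{x\in\R^d\mid x_1,\ldots,x_d>-1\text{ and }u(x)<\beta_{d+1}\}.
\end{equation}
For~$1\le k\le d$ let~$\pi_k$ be the projection to the first~$k$ coordinates. The matrix with columns~$\pi_k(v_1),\ldots,\pi_k(v_k)$ is~$\operatorname{diag}(1/\beta_1,\ldots,1/\beta_k)$ minus the all-ones matrix, and has determinant
\begin{equation}\label{eq:det}
\Delta_k:=\frac{1-\beta_1-\cdots-\beta_k}{\beta_1\cdots\beta_k}>0.
\end{equation}
In particular,
\begin{equation}\label{eq:index}
\mult P\le[N:\Z v_1+\cdots+\Z v_d]=\frac{\Delta_d}{\det N}=\frac{1}{\det N}\cdot\frac{\beta_{d+1}}{\beta_d}\cdot\frac{1}{\beta_1\cdots\beta_{d-1}}.
\end{equation}
The middle factor on the right is at most one. We go on to bound the other two.

\begin{lemma}\label{lem:product-sum}
We have~$\det N\ge1$, and~$\Delta_k\ge1$ for~$1\le k\le d$.
\end{lemma}

\begin{proof}
Let~$N_k:=N\cap(\R v_1+\cdots+\R v_k)$. By~\eqref{eq:det}, the image~$\pi_k(N_k)$ is a lattice of rank~$k$ with determinant at most~$\Delta_k$. Suppose that~$x=c_1v_1+\cdots+c_kv_k\in N_k$ satisfies~$\pi_k(x)\in(-1,1)^k$. Replacing~$x$ by~$-x$ if necessary, we may assume that~$c:=c_1+\cdots+c_k\le0$. Then~$x_i=-c\ge0$ for~$i>k$, and~$u(x)=c\beta_{d+1}\le0$. So~$x\in\intr P$ by~\eqref{eq:interior}, which forces~$x=0$. Lemma~\ref{lem:minkowski} now gives~$1\le\det\pi_k(N_k)\le\Delta_k$. Since~$\pi_d(N_d)=N$, both claims follow.
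\end{proof}

\begin{lemma}\label{lem:partial}
For~$1\le k\le d$ we have~$\beta_1+\cdots+\beta_k\le1/s_1+\cdots+1/s_k$.
\end{lemma}

\begin{proof}
Otherwise take the least~$k$ for which this fails. Lemma~\ref{lem:karamata} applies with~$x_i=\beta_i$ and~$z_i=1/s_i$, and together with~\eqref{eq:sylvester} yields
\[
\beta_1\cdots\beta_k\ge\frac{1}{s_1\cdots s_k}=1-\frac{1}{s_1}-\cdots-\frac{1}{s_k}>1-\beta_1-\cdots-\beta_k.
\]
This contradicts~$\Delta_k\ge1$.
\end{proof}

Next we compare~$\beta$ with a point on the polygonal path through~$y^{(1)},\ldots,y^{(d)}$, chosen so that its last two entries have the same sum as those of~$\beta$.

\begin{lemma}\label{lem:compare}
There exist~$l\in\{1,\ldots,d-1\}$ and~$\theta\in[0,1]$ such that~$z:=\theta y^{(l)}+(1-\theta)y^{(l+1)}$ satisfies
\[
\beta_1\cdots\beta_{d-1}\ge z_1\cdots z_{d-1},
\]
with equality only if~$\beta_i=z_i$ for all~$i\le d-1$.
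\end{lemma}

\begin{proof}
Let~$b:=(\beta_d+\beta_{d+1})/2$. The ordering of the~$\beta_i$ gives~$b\le1/(d+1)=1/h_1$, whilst Lemma~\ref{lem:partial} with~$k=d-1$ gives~$b\ge1/(2t_d)=1/h_d$. Hence we can choose~$l$ and~$\theta$ with~$b=\theta/h_l+(1-\theta)/h_{l+1}$. The entries of~$z$ are positive and sum to one, with~$z_i=1/s_i$ for~$i<l$ and~$z_i=b$ for~$i>l$.

Put~$D_j:=\sum_{i\le j}(z_i-\beta_i)$. For~$j<l$ we have~$D_j\ge0$ by Lemma~\ref{lem:partial}. For~$l\le j\le d-1$ we have
\[
D_j=\sum_{i=j+1}^{d+1}(\beta_i-b)=\sum_{i=j+1}^{d-1}(\beta_i-b)\ge0,
\]
and in particular~$D_{d-1}=0$. Now apply Lemma~\ref{lem:karamata} with~$k=d-1$.
\end{proof}

The three cases of the theorem enter only through the following calculation.

\begin{lemma}\label{lem:max}
We have~$m_l<m_q$ for all~$l\in\{1,\ldots,d\}$ with~$l\ne q$.
\end{lemma}

\begin{proof}
For~$1\le l\le d-1$ put~$r:=d-l+1\ge2$. Since~$t_{l+1}=s_lt_l$,
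\[
\frac{m_{l+1}}{m_l}=\frac{r^{r-2}}{(r+1)^{r-1}}\cdot\frac{s_l^{r-1}}{s_l-1}.
\]
If~$r=2$ this is at most~$2/3$. If~$r=3$, that is~$l=d-2$, it equals~$3/4$ for~$d=3$ and~$27/32$ for~$d=4$, and exceeds~$3s_l/16>1$ for~$d\ge5$. If~$r\ge4$ then~$s_l^2\ge4(s_l-1)$ shows that the second factor is at least~$2^{r-1}$, so
\[
\frac{m_{l+1}}{m_l}\ge\frac1r\left(\frac{2r}{r+1}\right)^{r-1}\ge\frac1r\left(\frac85\right)^{r-1}\ge\frac14\left(\frac85\right)^{3}=\frac{128}{125}.
\]
Thus~$m_1,\ldots,m_d$ increases strictly up to~$m_q$ and decreases strictly afterwards.
\end{proof}

Take~$l$,~$\theta$ and~$z$ from Lemma~\ref{lem:compare}. The weighted inequality of arithmetic and geometric means gives~$z_i\ge(y_i^{(l)})^\theta(y_i^{(l+1)})^{1-\theta}$ for each~$i$. Combining this with~\eqref{eq:index} and the lemmas above, we obtain the upper bound:
\begin{equation}\label{eq:chain}
\mult P\le\frac{1}{\beta_1\cdots\beta_{d-1}}\le\frac{1}{z_1\cdots z_{d-1}}\le m_l^{\theta}\,m_{l+1}^{1-\theta}\le m_q.
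\end{equation}

We turn to uniqueness. Suppose that~$\mult P=m_q$, so that every step in~\eqref{eq:chain} is an equality. By~\eqref{eq:index}, the first step gives~$\det N=1$ and~$\beta_d=\beta_{d+1}$. By Lemma~\ref{lem:max}, the last step gives~$z=y^{(q)}$. The second step then shows that~$\beta$ and~$y^{(q)}$ agree in their first~$d-1$ entries. Each of these vectors has sum one and ends in two equal entries, hence~$\beta=y^{(q)}$. By~\eqref{eq:vertices} we have~$P=P_q$ as subsets of~$\R^d$, and it remains to identify the lattice.

\begin{lemma}\label{lem:rigid}
If~$\beta=y^{(q)}$ and~$\det N=1$ then~$N=\Z^d$.
\end{lemma}

\begin{proof}
As both lattices have determinant one, it is enough to show that~$e_k\in N$ for every~$k$.

First let~$q\le k\le d$, so that~$u(e_k)=\beta_k=\beta_{d+1}$. We saw in the proof of Lemma~\ref{lem:product-sum} that~$N\cap(-1,1)^d=\{0\}$. Hence Lemma~\ref{lem:minkowski} provides a point~$x\in N$ in the half-open cube~$e_k+(-1,0]^d$. Every point of this cube other than~$e_k$ has all coordinates greater than~$-1$ and satisfies~$u<u(e_k)$, so it lies in~$\intr P$ by~\eqref{eq:interior}. Since the cube does not contain the origin,~$x=e_k$.

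Now let~$k<q$. By~\eqref{eq:vertices}, the lattice~$N$ contains~$\one$, and it contains~$s_je_j$ for all~$j<q$. By the previous paragraph it also contains~$w:=\one-e_q-\cdots-e_d=e_1+\cdots+e_{q-1}$. The Chinese remainder theorem gives an integer~$c$ with~$c\equiv1\pmod{s_k}$ that is divisible by every other~$s_j$ with~$j<q$. Then~$cw-e_k$ is an integer combination of the~$s_je_j$, so~$e_k\in N$.
\end{proof}

Finally we check that~$P_q$, with the lattice~$\Z^d$, has the stated properties. Its vertices are given by~\eqref{eq:vertices} with~$\beta=y^{(q)}$, so~$\sum\beta_iv_i=0$ and the formulas~\eqref{eq:interior} and~\eqref{eq:det} apply. An integer point~$x$ in its interior has non-negative coordinates and satisfies~$u(x)<\beta_{d+1}=\min_i\beta_i$, hence~$x=0$. Thus~$P_q$ is canonical. The vector~$h_qy^{(q)}$ is integral with last entry one. It is therefore the weight vector of~$P_q$, and~$v_{d+1}\in\Z v_1+\cdots+\Z v_d$. Consequently~$\mult P_q=\Delta_d=m_q$. This proves Theorem~\ref{thm:simplex}, and with it Theorem~\ref{thm:main}.\qed

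\end{document}
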